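# Mirror-constrained quantum walks of attracting SU($N$) fermions at arbitrary filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** With one particle per component, strongly attracting SU($N$) lattice fermions form a single composite that performs a quantum walk. We determine the motion of any number of composites, for every $N$. On the time scale of the walk, a composite crosses a bond precisely when the $\lceil N/2\rceil-1$ sites on its two sides are mirror images. We prove convergence to this constrained walk with an error linear in $J/|U|$. For local densities the bound is independent of system size and filling. The proof rests on an exact formula for the interaction of two composites across an arbitrary pattern of others. Separated composites form an exactly solvable hard-rod gas, while two closer ones form a molecule that performs a slower quantum walk.

*Introduction –* Alsubaihi, Chetcuti, Chevy, Polo and Amico [1] recently found that $N$ attracting fermions, one per component, propagate like one heavy particle. Their evidence is exact diagonalization for $N\le4$ and perturbation theory. For two particles per component they observed departures from this walk, and did not identify the motion that replaces it.

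The hopping amplitude of a single composite goes back to Ref. [2], and walks of bosonic solitons and trions were studied in Refs. [3,4]. The nearest-neighbor repulsion of SU($N$) composites is known to dominate their hopping for $N>2$ [5]. The closest work is that of Mansikkamäki *et al.* on boson stacks [6]. The length $\lceil N/2\rceil$, and the idea that longer-range interactions can block or bind composites, come from their high-order perturbation theory. Constraints generated by strong density interactions are also familiar from folded XXZ and Rydberg chains [7–9].

Here we solve the fermionic strong-coupling problem for every $N$ and every number of composites. The difficulty is that the induced interactions are not pairwise and have no fixed sign, so an accidental cancellation could open additional channels of motion. We compute the relevant interactions exactly and show, by an arithmetic argument, that no such cancellation occurs.

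*Models and Methods –* On a ring of $L\ge N+2$ sites we consider

$$
\hat H=-J\sum_{x,\alpha}\big(c^\dagger_{x+1,\alpha}c_{x,\alpha}+\text{h.c.}\big)-u\sum_{x,\alpha<\beta}n_{x,\alpha}n_{x,\beta}+\tilde J\sum_x\lambda_xn_x. \tag{1}
$$

Here $N\ge2$, $u=|U|$, $n_x=\sum_\alpha n_{x,\alpha}$, and $|\lambda_x|\le\lambda$ describes pinning or disorder. We set

$$
\epsilon=\frac Ju,\qquad \tilde J=\frac{N}{(N-1)!}\,u\epsilon^N,\qquad \tau=\tilde Jt,\qquad \ell=\lceil N/2\rceil .
$$

There are $N_p=NM$ particles, and energies are measured from $-uN(N-1)M/2$. The operator $B_x^\dagger=c^\dagger_{x,1}\cdots c^\dagger_{x,N}$ creates a composite. The *composite space* is spanned by the configurations $\eta\in\{0,1\}^L$ of empty and full sites.

Throughout, $0<\epsilon\le\epsilon_0$. The positive constants $\epsilon_0,c,C$ depend only on $N$ and $\lambda$. All proofs are in the Appendix.

*Spectrum and static interactions –* Take two sites at distance $r$, with occupations $a,b$ and a word $w\in\{0,1\}^{r-1}$ between them. The energy first depends jointly on $a$ and $b$ at order $J^{2r}$, through a term $V(w)\,ab$.

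To compute it, put $\mu=(N-2)/(N-1)$ and start from the functions $f(z)=g(z)=1/z$. For each letter 0 of $w$, replace $(f,g)$ by

$$
\begin{aligned}
f_*(z)&=\frac{f(z)-f(1)-(z-1)f'(1)}{(z-1)^2},\\
g_*(z)&=\frac{g(z)-(1-\mu)f_*(z+\mu)+f(1)+(1-z)f'(1)}{z^2}.
\end{aligned}\tag{2}
$$

For each letter 1, apply the same rule with $f$ and $g$ exchanged. After the last letter, set $v(w)=f(1)+g(1)$.

**Theorem 1.** *For $2r\le N$ and every word $w$ of length $r-1$,*

$$
V(w)=\frac{NJ^{2r}}{[(N-1)u]^{2r-1}}\,v(w)\neq0 . \tag{3}
$$

*Across empty sites the interaction is repulsive, and equals*

$$
V_r=\frac{2NJ^{2r}}{[(N-1)u]^{2r-1}}\left[1+(r-1)\frac{N-2}{2N-3}\right]. \tag{4}
$$

The case $r=1$ agrees with Ref. [5]. Other words can be attractive: at $\mu=1$, which is the large-$N$ limit, Eq. (2) gives $v(1110111)=-28$.

Interactions with $r<\ell$ are much larger than $\tilde J$ and act as constraints. Let $\Pi_x$ project onto the configurations that satisfy the *mirror rule*

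$$
\eta_{x-j}=\eta_{x+1+j},\qquad j=1,\dots,\ell-1 .
$$

The effective Hamiltonian, in units of $\tilde J$, is

$$
\mathcal K=-\sum_x\Pi_x\big(B^\dagger_{x+1}B_x+\text{h.c.}\big)+\gamma_N\sum_xv(w_x)\,\eta_x\eta_{x+\ell}+N\sum_x\lambda_x\eta_x . \tag{5}
$$

Here $w_x=\eta_{x+1}\cdots\eta_{x+\ell-1}$. The coefficient is $\gamma_N=(N-1)!/(N-1)^{N-1}$ for even $N$, and $\gamma_N=0$ for odd $N$.

Configurations in which all distances are at least $\ell$ span an invariant *hard-rod space*. On it, the mirror rule allows exactly the hops that preserve this condition, and the interaction is $2\Delta_N\sum_x\eta_x\eta_{x+\ell}$, with

$$
\Delta_N=\frac{(N-1)!}{(N-1)^{N-1}}\,\frac{N^2-2}{2(2N-3)}\quad(N\text{ even}),\qquad \Delta_N=0\quad(N\text{ odd}). \tag{6}
$$

Thus $\Delta_2=1$, $\Delta_4=14/45$ and $\Delta_6=136/1875$. For $\lambda=0$ this is the constrained XXZ chain, solved by Bethe ansatz in Ref. [10].

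**Theorem 2.** *Let $M\ell\le L$ and $M\epsilon\le c$, and let $\kappa_j$ be the eigenvalues of $\mathcal K$ on the hard-rod space. The lowest levels of $\hat H$ are*

$$
ME_1+\tilde J\,[\kappa_j+O(M\epsilon)],
$$

*with $E_1$ independent of $M$ and $L$. Their eigenvectors lie within $CM\epsilon$ of the hard-rod space. All other levels are at least $c\tilde J/\epsilon$ higher.*

This resolves the fine structure of the lowest band. For example, for $N=3$, $M=2$, $L=7$, the system of Fig. 1 in Ref. [1], 14 of its 21 states are hard-rod states. The other seven lie about $3J^2/u$ higher.

*Dynamics –* Our main result is that Eq. (5) governs the evolution at every filling.

**Theorem 3.** *There are a diagonal operator $\mathcal E$ on the composite space, commuting with $\mathcal K$, and an anti-Hermitian sum $S$ of finite-range terms of norm $O(\epsilon)$, such that the following hold for every normalized state $\psi$ of $M$ composites.*

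*(a) On the ring or the infinite chain,*

$$
\big\|e^{-i\hat Ht}\psi-e^{-i\mathcal Et}e^{-i\mathcal K\tau}\psi\big\|\le CM\epsilon\,(1+|\tau|). \tag{7}
$$

*(b) Let $A$ be a product of densities $n_{x,\alpha}$ in a fixed interval, and let $\Psi=e^{-S}\psi$ be the dressed state. Then*

$$
\Big|\langle\Psi|e^{i\hat Ht}Ae^{-i\hat Ht}|\Psi\rangle-\langle\psi|e^{i\mathcal K\tau}Ae^{-i\mathcal K\tau}|\psi\rangle\Big|\le C_A\,\epsilon\,(1+|\tau|)^2, \tag{8}
$$

*with $C_A$ independent of $L$, $M$ and $\psi$.*

The operator $\mathcal E$ is constant on each set of configurations connected by allowed hops. For $M=1$, Eq. (7) recovers the walk of Ref. [1]. Equation (8) also holds at finite density, and covers the density and $N$-body correlators used there.

For $N=3$ and $\lambda=0$, Eq. (5) is the integrable folded XXZ chain [8]. For $N=4$ it acquires the term $\frac{28}{45}\sum_x\eta_x\eta_{x+2}$, giving a model of the type studied in Ref. [7]. Larger $N$ gives longer mirrors. For instance, $N=5$ allows the bracketed hop in $01[10]10$ but forbids it in $01[10]11$.

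By Theorem 2, a pinning potential of order $\tilde J$ prepares a hard-rod state. After release on the infinite chain, the coordinates $y_j=x_j-(j-1)(\ell-1)$ of the ordered composites evolve as particles of an ordinary XXZ chain with anisotropy $\Delta_N$. For odd $N$ they are free fermions, so that

$$
\langle \mathbf x|e^{-i\mathcal K\tau}|\mathbf x'\rangle=\det\Big[i^{\,y_j-y'_k}\,\mathcal J_{y_j-y'_k}(2\tau)\Big]_{j,k=1}^M ,
$$

where $\mathcal J_n$ is the Bessel function.

Two isolated composites closer than $\ell$ are frozen on this time scale. They move later, as a repulsively bound molecule.

**Theorem 4.** *On the infinite chain with $\lambda=0$, let $1\le r<N/2$, $|x\rangle=B_x^\dagger B_{x+r}^\dagger|0\rangle$ and $\tilde J_r=\tilde J^2/V_r$. For a suitable constant $E_r'$, put*

$$
H_r=E_r'+\tilde J_r\sum_x\big(|x+1\rangle\langle x|+\text{h.c.}\big).
$$

*Every normalized superposition $\psi$ of the states $|x\rangle$ satisfies*

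$$
\|e^{-i\hat Ht}\psi-e^{-iH_rt}\psi\|\le C\epsilon\,(1+\tilde J_r|t|).
$$

Single-particle walks therefore also occur with two particles per component. For two adjacent trions, $\tilde J_1=3J^4/(4u^3)$.

*Disorder –* Theorems 2 and 3 hold for each realization of on-site disorder of strength $W=\lambda\tilde J$. Such disorder leaves the mirror rule unchanged and enters Eq. (5) multiplied by $N$. It therefore competes with the composite hopping already at $W\sim\tilde J/N$, far below the binding energy.

*Conclusion –* The quantum walk of one SU($N$) composite is the $M=1$ case of the mirror-constrained walk (5), which describes any number of composites. Its low-energy sector is exactly solvable for $M/L\le1/\lceil N/2\rceil$. These are strong-coupling results at fixed $N$. We have not evaluated the constants, and make no quantitative claim at the intermediate coupling $|U|N/J=12$ of Ref. [1].

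## Appendix A: Structure of the bound states

### A1. Local effective Hamiltonian

Write $\hat H=u(D-\epsilon T)+\tilde J\sum_x\lambda_xn_x$, where $T$ is the hopping operator and

$$
D=\tfrac12\sum_xn_x(N-n_x).
$$

For $N_p=NM$, the spectrum of $D$ consists of nonnegative integers, and its kernel is the composite space.

We use the local Schrieffer–Wolff construction [11], with $S=\sum_{k=1}^{2N}\epsilon^kS_k$ and the potential counted as order $\epsilon^N$. The coefficient of $\epsilon^k$ in $e^S\hat He^{-S}/u$ is $[S_k,D]+Y_k$, where $Y_k$ is fixed by lower orders. Decompose $Y_k=\sum_mY_k^{(m)}$ with $[D,Y_k^{(m)}]=mY_k^{(m)}$, and choose

$$
S_k=\sum_{m\ne0}Y_k^{(m)}/m,\qquad Z_k=Y_k^{(0)}.
$$

Since $D$ is on-site, this does not enlarge supports. We obtain

$$
e^S\hat He^{-S}=H_*+R_0,\qquad H_*=uD+u\sum_{k=1}^{2N}\epsilon^kZ_k,\qquad [H_*,D]=0. \tag{A1}
$$

Call an operator a *local sum of size $\rho$* if it is a sum over sites of number-conserving, finite-range terms of norm at most $C\rho$. We also allow averages of conjugates of such sums by $e^{sS}$, or by the $e^{sG}$ of Sec. B1, with $0\le s\le1$. Taylor's formula with integral remainder shows that $R_0$ is a local sum of size $u\epsilon^{2N+1}$.

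Now give each bond $b$ its own amplitude $\epsilon_b$. A term proportional to $\prod_b\epsilon_b^{m_b}$ consists of nested commutators with $m_b$ hops across $b$. Its bonds are therefore connected. At order at most $N$ they form an open interval, and the term is the same as on that isolated interval.

On the composite space, a diagonal element requires every $m_b$ to be even. An off-diagonal element requires $m_b\ge N$ for some bond. The first off-diagonal term is thus a single-bond hop of order $N$. The $N!$ orderings of the flavors pass through the energies $j(N-j)$, which gives the known amplitude [1,2]

$$
-u\epsilon^N\,N!\Big/\prod_{j=1}^{N-1}j(N-j)=-\tilde J .
$$

Hence, on the composite space,

$$
H_*=\sum_{2k\le N}Q_k-\tilde J\sum_x\big(B^\dagger_{x+1}B_x+\text{h.c.}\big)+N\tilde J\sum_x\lambda_x\eta_x+R_1, \tag{A2}
$$

where $R_1$ is a local sum of size $\epsilon\tilde J$.

Each $Q_k$ is diagonal and proportional to $u\epsilon^{2k}$. It is a translation- and reflection-invariant sum over intervals with at most $k$ bonds, and empty intervals contribute zero. Let $\phi(a,w,b)$ be the contribution to $Q_r$ of an interval with exactly $r$ bonds. It comes from the monomial $\prod_{i=1}^r\epsilon_i^2$. The precise definition of the interaction is

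$$
V(w)=\phi(1,w,1)-\phi(1,w,0)-\phi(0,w,1)+\phi(0,w,0). \tag{A3}
$$

### A2. Derivation of the recursion

For $r=1$, second-order perturbation theory gives $\phi(1,0)=\phi(0,1)=-NJ^2/[(N-1)u]$ and $\phi(0,0)=\phi(1,1)=0$. This is Eq. (3) with $v=2$, and settles $N=2$.

Let $N\ge3$, and consider an open chain of $r$ bonds with Hamiltonian $h=D-\sum_b\epsilon_bT_b$. We work with power series modulo all cubes $\epsilon_b^3$, so that composites cannot move. Put $\mathcal Z_\beta=\langle\eta|e^{-\beta h}|\eta\rangle$. By Eq. (A1), $\mathcal Z_\beta$ is a constant times $e^{-\beta E(\eta)}$, up to terms whose coefficients decay exponentially in $\beta$. Here $E(\eta)$ is the diagonal energy in units of $u$. Consequently, coefficient by coefficient,

$$
E(\eta)=-\lim_{\beta\to\infty}\beta^{-1}\log\mathcal Z_\beta .
$$

We evaluate this by a linked-cluster expansion, in the spirit of Ref. [12]. Ordering the modes flavor by flavor makes all hopping matrix elements positive. In the Dyson series, each bond that is used is crossed once in each direction by one flavor. Let the rightward hop occur at imaginary time $s$ and the leftward hop at $s+t$.

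Measure these times in units of $\delta=1/(N-1)=1-\mu$. One particle on an empty site then costs $1/2$, and two cost $1-\delta$. The same holds for holes on a full site. The weight of a history is a product of site factors.

If only the left bond of a site is used, its factor is $\theta(t)e^{-t/2}$ when the site is empty, and $\theta(-t)e^{t/2}$ when it is full. For the right bond these two expressions are exchanged.

If both bonds are used, write the factor as the product of the two one-bond factors plus a remainder. Then $\mathcal Z_\beta$ is a sum over collections of chains. A chain is an interval with remainders at its interior sites and one-bond factors at its ends. Different chains have independent weights and may share a site, but not a bond. The last restriction is automatic modulo cubes. Thus $\log\mathcal Z_\beta$ is the sum over single chains.

Consider an empty interior site, with left-bond data $(s,t)$ and right-bond data $(s',t')$. Every admissible history has weight $e^{-(t-t')/2}e^{\delta\omega}$, where $\omega$ is the time spent with two particles. We sum the remainder over the right flavor and integrate over $s'$. There are three cases.

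1. If $t$ and $t'$ have the same sign, the one-bond product vanishes. The flavors must agree and the time intervals must be nested, with $t>t'$. The allowed $s'$ have measure $t-t'$.
2. If $t<0<t'$, the first event would remove a particle from an empty site, so the remainder vanishes.
3. If $t>0>t'=-y$, the site receives two visits, of durations $t$ and $y$. Equal flavors cannot overlap, which contributes $-(t+y)$. The other $N-1$ flavors contribute $\Omega(t,y)=\delta^{-1}\int ds'\,(e^{\delta\omega}-1)$.

In the third case, the overlap exceeds $z<\min(t,y)$ on a set of measure $t+y-2z$. An integration by parts gives

$$
\Omega(t,y)=ty+\delta\int_0^{\min(t,y)}(t-z)(y-z)\,e^{\delta z}\,dz .
$$

The integrated remainder is therefore $\operatorname{sgn}(t)\,\Gamma_0(t,t')\operatorname{sgn}(t')$, with

$$
\Gamma_0(t,t')=e^{-(t-t')/2}\big[(t-t')_+-\theta(t)\theta(-t')\,\Omega(t,-t')\big].
$$

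For a full site, particle-hole symmetry gives $\Gamma_1(t,t')=\Gamma_0(-t,-t')$. Since $\delta\le1/2$, the absolute contributions are bounded by a polynomial in $|t-t'|$ times $e^{-|t-t'|/4}$. This justifies the limit $\beta\to\infty$.

The differences in Eq. (A3) replace the left and right end factors by $\operatorname{sgn}(t)e^{-|t|/2}$ and $-\operatorname{sgn}(t)e^{-|t|/2}$. The sign functions cancel in pairs. The first bond has $N$ possible flavors, and the $2r-1$ relative times supply $\delta^{2r-1}$. We obtain the prefactor in Eq. (3), multiplied by

$$
v(w)=\big\langle e^{-|t|/2},\ \Gamma_{w_1}\cdots\Gamma_{w_{r-1}}\,e^{-|t|/2}\big\rangle_{L^2(\mathbb R)} . \tag{A4}
$$

By reflection symmetry, the word may be read in either direction.

Write $\Gamma_0(e^{-|t|/2}p)=e^{-|t|/2}q$. For $t>0$ this means

$$
\begin{aligned}
q(-t)&=\int_0^\infty ye^{-y}p(-t-y)\,dy,\\
q(t)&=\int_0^t(t-y)p(y)\,dy+\int_0^\infty e^{-y}\,[t+y-\Omega(t,y)]\,p(-y)\,dy .
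\end{aligned}
$$

Since $\partial_t^2\Omega=\delta\,(y-t)_+e^{\delta t}$, we have

$$
q''(t)=p(t)-\delta e^{-\mu t}q(-t)\qquad(t>0).
$$

Let $f$ and $g$ be the Laplace transforms of $p(-t)$ and $p(t)$. Then $q(0^+)=-f'(1)$ and $q'(0^+)=f(1)+f'(1)$, and the transforms of $q(-t)$ and $q(t)$ are the functions $f_*$ and $g_*$ of Eq. (2). The kernel $\Gamma_1$ exchanges the two half-lines. Starting from $p=1$, Eq. (A4) becomes $f(1)+g(1)$, as claimed.

### A3. The interaction never vanishes

For a word of zeros, $f=1/z$ is unchanged. Each letter increases $g(1)$ by

$$
1-\frac{1-\mu}{1+\mu}=\frac{2(N-2)}{2N-3}.
$$

This proves Eq. (4). A word of ones gives the same value, so all words occurring for $N\le4$ have $v>0$.

For $N\ge5$, treat $\mu$ as an indeterminate. Consider quotients with numerator in $\mathbb Z[z,\mu]$ and denominator a product of factors $z+k\mu$ and $1+k\mu$, with integers $k\ge0$. This ring is closed under the shift $z\mapsto z+\mu$, evaluation at $z=1$, and differentiation in $z$. It is also closed under

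$$
f\mapsto\frac{f(z)-f(1)}{z-1},
$$

because the numerator of $f(z)-f(1)$ is divisible by the monic polynomial $z-1$ over $\mathbb Z[\mu]$. Applying this last map twice gives $f_*$. Hence the recursion stays in the ring, and

$$
v(w)=\frac{F_w(\mu)}{\prod_i(1+k_i\mu)},\qquad F_w\in\mathbb Z[\mu].
$$

At $\mu=0$, substitution in Eq. (2) shows that $(1/z,1/z)$ is fixed by both letters. Therefore $F_w(0)=2$ for every word.

By the rational root theorem, any rational zero of $F_w$, in lowest terms, has a numerator dividing 2. The fraction $(N-2)/(N-1)$ is in lowest terms, and $N-2\ge3$. Thus $v(w)\ne0$, which completes the proof of Theorem 1. ∎

### A4. The mirror rule

Consider a hop from $x$ to $x+1$, and suppose that $\eta_{x-j}=\eta_{x+1+j}$ for all $1\le j<k$. Put $a=\eta_{x-k}$, $b=\eta_{x+1+k}$ and $w=\eta_{x+2}\cdots\eta_{x+k}$.

On the window $[x-k+1,x+k]$, the hop acts as a reflection. The sum of the terms of $Q_k$ inside this window is therefore unchanged. Only two other terms contain $x$ or $x+1$, namely those on $[x-k,x]$ and $[x+1,x+1+k]$. Reflecting the first of them, we find that $Q_k$ changes by

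$$
\phi(0,w,a)-\phi(1,w,a)+\phi(1,w,b)-\phi(0,w,b)=(b-a)\,V(w). \tag{A5}
$$

A hop that obeys the mirror rule thus conserves $Q_1,\dots,Q_{\ell-1}$. A hop whose first mismatch is at $j=k<\ell$ conserves $Q_1,\dots,Q_{k-1}$. By Theorem 1, it changes $Q_k$ by a nonzero multiple of $u\epsilon^{2k}$.

For even $N$, define

$$
\tilde Q=\sum_xV(w_x)\,\eta_x\eta_{x+\ell},
$$

which is $\tilde J$ times the middle term of Eq. (5). The argument leading to Eq. (A5) applies to $\tilde Q$ with $k=\ell$, and gives the same change as for $Q_\ell$. Allowed hops therefore conserve $Q_\ell-\tilde Q$. We set

$$
\mathcal E=\sum_{k<\ell}Q_k+(Q_\ell-\tilde Q),
$$

omitting the bracket for odd $N$. Then $[\mathcal E,\mathcal K]=0$.

There are only finitely many local patterns, and $2\ell-2\le N-1$. For small $\epsilon$, every forbidden hop $\eta\to\eta'$ consequently satisfies

$$
|\mathcal E(\eta')-\mathcal E(\eta)|\ge c\,\tilde J/\epsilon . \tag{A6}
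$$

## Appendix B: Dynamics

### B1. Removing the forbidden hops

Let $X=-\sum_x(1-\Pi_x)(B^\dagger_{x+1}B_x+\text{h.c.})$. Equation (A2) then reads $H_*=\mathcal E+\tilde J(\mathcal K+X)+R_1$. Define

$$
G_{\eta'\eta}=\frac{\tilde JX_{\eta'\eta}}{\mathcal E(\eta')-\mathcal E(\eta)}
$$

on forbidden hops, and zero otherwise. By Eq. (A6), $G$ is an anti-Hermitian sum of finite-range terms of norm $O(\epsilon)$. It satisfies $[G,\mathcal E]=-\tilde JX$. Hence, on the composite space,

$$
e^GH_*e^{-G}=\mathcal E+\tilde J\mathcal K+R_2, \tag{B1}
$$

where

$$
R_2=R_1+\int_0^1e^{sG}\big[G,\ \tilde J\mathcal K+s\tilde JX+R_1\big]e^{-sG}\,ds .
$$

This is a local sum of size $\epsilon\tilde J$.

### B2. Proof of Theorem 3(a)

All local terms above conserve particle number and annihilate the empty state of their support. A Hermitian term $F_I$ of this kind on an interval $I$ obeys $\pm F_I\le\|F_I\|\sum_{x\in I}n_x$. In the sector $N_p=NM$ it follows that

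$$
\|S\|+\|G\|\le CM\epsilon,\qquad \|R_0\|+\|R_2\|\le CM\epsilon\tilde J,
$$

uniformly in $L$ and also on the infinite chain.

Removing the rotations in Eqs. (A1) and (B1) changes the evolved state by at most $CM\epsilon$. By Duhamel's formula, removing the remainders changes it by at most $CM\epsilon|\tau|$. Since $[\mathcal E,\mathcal K]=0$, Eq. (7) follows. ∎

### B3. Proof of Theorem 3(b)

We use the Lieb–Robinson bound in the following form [13]. Let $H_0$ consist of even, finite-range terms of norm at most $\sigma$. Then $A(t)=e^{iH_0t}Ae^{-iH_0t}$ is within $C_Ae^{-m}$ of an even operator supported at distance at most $C(\sigma|t|+m)$ from $A$.

Apply this bound also to the conjugations that occur in a local sum $F$ of size $\rho$. Summing over sites gives

$$
\|[F,A(t)]\|\le C_A\,\rho\,(1+\sigma|t|). \tag{B2}
$$

By Duhamel's formula, adding $F$ to $H_0$ changes $A(t)$ by at most $C_A\rho|t|(1+\sigma|t|)$.

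The first expectation in Eq. (8) equals that of $e^SAe^{-S}$, evolved with $H_*+R_0$, in the state $\psi$. We make five replacements.

1. Replace $e^SAe^{-S}$ by $A$, at a cost $C_A\epsilon$.
2. Drop $R_0$. Here $\sigma=Cu$ and $u|t|\le C\epsilon^{-N}|\tau|$, so the cost is $C_Au\epsilon^{2N+1}|t|(1+u|t|)\le C_A\epsilon(1+|\tau|)^2$. The remaining evolution stays in the composite space.
3. Insert Eq. (B1) and replace $e^GAe^{-G}$ by $A$, at a cost $C_A\epsilon$.
4. Drop $R_2$. Since $\mathcal E$ commutes with both $A$ and $\mathcal K$, the reference evolution is $e^{i\mathcal K\tau}Ae^{-i\mathcal K\tau}$. Thus Eq. (B2) applies with $\sigma=C\tilde J$, and the cost is $C_A\epsilon|\tau|(1+|\tau|)$.
5. Remove $e^G$ from the initial state. By Eq. (B2), this costs $C_A\epsilon(1+|\tau|)$.

None of these constants depends on $L$, $M$ or $\psi$. ∎

### B4. Proof of Theorem 2

Let $E_1$ be the value of $\mathcal E$ for one composite. In a hard-rod configuration, no interval with fewer than $\ell$ bonds contains two composites. For even $N$, pairs at distance $\ell$ contribute equally to $Q_\ell$ and $\tilde Q$. Hence $\mathcal E=ME_1$ on the hard-rod space.

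If the smallest distance is $r<\ell$, the first excess over $ME_1$ occurs in $Q_r$. Therefore, for small $M\epsilon$,

$$
\mathcal E-ME_1\ge V_r-CMu\epsilon^{2r+2}\ge c\,\tilde J/\epsilon .
$$

Outside the composite space we have $D\ge1$, so $H_*-ME_1\ge u(1-CM\epsilon)$. Also, $\|\mathcal K\|\le CM$.

After the two rotations, $\hat H$ thus differs by at most $CM\epsilon\tilde J$ from a block-diagonal operator. Its lowest block is $ME_1+\tilde J\mathcal K$ on the hard-rod space, and the other blocks lie at least $c\tilde J/\epsilon$ higher. The min–max principle gives the eigenvalues. Projecting the eigenvalue equation onto the other blocks bounds that component of each eigenvector by $CM\epsilon^2$. Undoing the rotations costs $CM\epsilon$. ∎

### B5. Proof of Theorem 4

For $M=2$, split $H_*$ on the composite space into its diagonal part $\mathcal D$ and its off-diagonal part $Y$. The first depends only on the distance $d$. By Sec. A1,

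$$
\mathcal D(d)-\mathcal D(\infty)=O(u\epsilon^{2d}),
$$

and this difference equals $V_d[1+O(\epsilon^2)]$ for $2d\le N$. The eigenvalue $\mathcal D(r)$, with projector $P_r$, is therefore separated from the others by at least $V_r/2$.

The operator $Y$ is the nearest-neighbor hopping of amplitude $-\tilde J$, up to $O(\epsilon\tilde J)$. Changing the configuration at fixed distance takes at least $2N$ fermion hops, so $P_rYP_r=O(u\epsilon^{2N})$.

Perturbation theory for an isolated eigenvalue [14] block-diagonalizes $H_*$ by a unitary $1+O(\tilde J/V_r)=1+O(\epsilon)$. The resulting block is

$$
\mathcal D(r)+P_rYP_r+P_rY\,\frac{1-P_r}{\mathcal D(r)-\mathcal D}\,YP_r+O(\tilde J^3/V_r^2).
$$

The intermediate distance $r+1$ has denominator $V_r[1+O(\epsilon^2)]$. At leading order it contributes

$$
\tilde J_r\Big[2+\sum_x\big(|x+1\rangle\langle x|+\text{h.c.}\big)\Big].
$$

The distance $r-1$, when present, has a denominator larger by a factor of order $\epsilon^{-2}$. All remaining contributions, including $P_rYP_r$ and $R_0$, are $O(\epsilon\tilde J_r)$. Duhamel's formula proves the theorem with $E_r'=\mathcal D(r)+2\tilde J_r$. ∎
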